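\documentclass[a4paper,12pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\sumstar}{\sideset{}{^*}\sum}
\newcommand{\sumb}{\sideset{}{^\flat}\sum}
\newcommand{\tRe}{\operatorname{Re}}
\newcommand{\tIm}{\operatorname{Im}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cV}{\mathcal V}
\newcommand{\cF}{\mathcal F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cR}{\mathcal R}
\newcommand{\cE}{\mathcal E}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fm}{\mathfrak m}
\newcommand{\bd}{\mathbf d}
\newcommand{\one}{\mathbf 1}

\begin{document}
\title{The eighth moment of Dirichlet $L$-functions via Farey fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

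\begin{abstract}
We give a short, self-contained proof of the theorem of Chandee, Li, Matom\"aki and Radziwi{\l}{\l} on the eighth moment of Dirichlet $L$-functions, with a slightly smaller error term. The asymptotic large sieve is replaced by a count of lattice points in the plane, and no off-diagonal terms have to be evaluated.
\end{abstract}

\maketitle

\section{Introduction}
Asymptotic formulas for moments of $L$-functions are known in few cases. For the Riemann zeta function, the second and fourth moments are classical \cite[Chapter VII]{Ti}, while the formula for the eighth moment, with its constant $24024$, is a conjecture of Conrey and Gonek \cite{CG}.

More is known for Dirichlet $L$-functions on average over the modulus. Huxley \cite{Hux} bounded the sixth and eighth moments by the large sieve. Using their asymptotic large sieve \cite{ALS} and a short average on the critical line, Conrey, Iwaniec and Soundararajan \cite{CIS} evaluated the sixth moment. Chandee and Li \cite{CL} evaluated the eighth moment under GRH, and Chandee, Li, Matom\"aki and Radziwi{\l}{\l} \cite{CLMR} removed that hypothesis. Their proof relies on results from both \cite{CIS} and \cite{CL}. Here we give a simpler one, which starts from the classical large sieve inequalities.

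For an even primitive character $\chi$ modulo $q$, put
\[
\Lambda(\tfrac12+s,\chi):=\Big(\frac q\pi\Big)^{s/2}\Gamma(\tfrac14+\tfrac s2)L(\tfrac12+s,\chi).
\]
The functional equation reads
\begin{equation}\label{eq:FE}
\Lambda(\tfrac12+s,\chi)=\varepsilon_\chi\Lambda(\tfrac12-s,\overline\chi),\qquad |\varepsilon_\chi|=1.
\end{equation}
A star restricts a sum to primitive characters or to reduced residues, and $\flat$ restricts it to even primitive characters. There are $\phi^*(q)$ primitive characters modulo $q$, of which $\phi^\flat(q)=\frac12\phi^*(q)+O(1)$ are even. With $\tau_4$ the four-fold divisor function, let
\[
\cB_p:=\sum_{j\ge0}\frac{\tau_4(p^j)^2}{p^j}=\Big(1-\frac1p\Big)^{-7}\Big(1+\frac9p+\frac9{p^2}+\frac1{p^3}\Big),\qquad a_4:=\prod_p\Big(1-\frac1p\Big)^{16}\cB_p.
\]

\begin{thm}\label{thm:main}
Fix a smooth function $\Psi$ supported in $[1,2]$. For large $Q$,
\begin{align*}
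&\sum_q\Psi\Big(\frac qQ\Big)\sumb_{\chi\bmod q}\int_{-\infty}^\infty|\Lambda(\tfrac12+it,\chi)|^8\,dt\\
&\quad=24024\,a_4\sum_q\Psi\Big(\frac qQ\Big)\prod_{p\mid q}\frac{(1-\frac1p)^7}{1+\frac9p+\frac9{p^2}+\frac1{p^3}}\,\phi^\flat(q)\frac{(\log q)^{16}}{16!}\int_{-\infty}^\infty\Big|\Gamma\Big(\frac14+\frac{it}2\Big)\Big|^8dt\\
&\qquad\qquad+O\big(Q^2(\log Q)^{15}\log\log Q\big).
\end{align*}
\end{thm}

This contains \cite[Theorem 1.1]{CLMR}, where the error term is $O_\varepsilon(Q^2(\log Q)^{15+\varepsilon})$.

\begin{rem}
The argument of \cite{CIS,CL,CLMR} switches to a complementary divisor, studies three Mellin transforms of the resulting weight, and exhibits a cancellation between two large secondary terms. To extract the main term unconditionally it also uses Weyl's bound and the twelfth moment of $\zeta$. We need none of these steps. Our arithmetic factor comes from Parseval's identity at each prime, and $24024$ comes from a sum of four terms.
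\end{rem}

\begin{rem}
Several ideas are borrowed. Discarding the longest sums by the large sieve is from \cite{CL}. That a bound like Lemma~\ref{lem:eighth} can replace GRH is the insight of \cite{CLMR}; we prove a cruder version of their bound.

The closest precedents for the method concern variances in arithmetic progressions. Harper and Soundararajan \cite{HS}, following Liu, Perelli and Hooley, bound such a variance from below by a minor arc integral, by counting fractions near a point. Proposition~\ref{prop:farey} is an asymptotic counterpart of their inequality. De la Bret\`eche and Fiorilli \cite{BF} evaluate a modified variance of $\tau_k$ as a Parseval sum minus major arc terms, with denominators up to a small power of the length. The function $\gamma$ in \eqref{eq:gamma} appears there and in the work of Rodgers and Soundararajan \cite{RS}.
\end{rem}

\section{A sketch of the proof}
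In this outline we suppress weights and coprimality conditions. Plancherel's theorem and the functional equation turn the moment into $\int_0^{Q^2}\cV(X)X^{-2}\,dX$, where
\[
\cV(X)\approx\sum_{q\asymp Q}\ \sumstar_{\chi\bmod q}\Big|\sum_{n\asymp X}\tau_4(n)\chi(n)\Big|^2.
\]
By the large sieve we may assume that $Q^2/X$ exceeds a large power of $\log Q$. Passing to additive characters, we are led to
\[
\sum_{r\asymp Q}\ \sumstar_{b\bmod r}|S(b/r)|^2,\qquad S(\alpha)=\sum_{n\asymp X}\tau_4(n)e(n\alpha).
\]
Since $S$ varies on the scale $1/X$, this is about $\int_0^1|S|^2\rho$, where $\rho$ is the density of the fractions $b/r$ on a slightly finer scale.

Consider the major arcs $|\alpha-b_0/r_0|\le P/(r_0X)$ with $r_0\le P$. If $P$ is a little smaller than $X/Q$, then $\rho$ vanishes on them, because distinct fractions repel. If $P$ is a little larger than $X/Q$, then $\rho$ is nearly constant off them, by a lattice point count. So $\cV(X)$ is proportional to
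\[
\int_0^1|S|^2-\int_{\text{major arcs}}|S|^2,\qquad P\approx X/Q.
\]
The first integral is given by Parseval's identity. In the second we replace $S$ by its usual major arc approximation. The mean square error is $P^2(\log Q)^{O(1)}$, by an upper bound for the eighth moment. This is small compared with $X$ because $Q^2/X$ is large.

Throughout, we write
\[
\cL:=\log Q,\qquad D:=\cL^{B},
\]
where $B$ is a sufficiently large absolute constant. Exponents written as $O(1)$ are absolute and independent of $B$. Other implied constants may depend on $B$ and $\Psi$. We write $e(x)=e^{2\pi ix}$, $\tau$ for the divisor function, $c_r(n)$ for the Ramanujan sum, and $\widetilde u(s)=\int_0^\infty u(x)x^{s-1}dx$. We freely use $\tau_4(mn)\le\tau_4(m)\tau_4(n)$ and $\sum_{n\le x}\tau_4(n)^2\ll x(\log 2x)^{15}$ for $x\ge1$.

\section{Large sieve and an upper bound for the eighth moment}
We use the following forms of the large sieve.

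\begin{lemma}\label{lem:LS}
Let $R,T\ge1$, $Y\ge R^2$ and $\sum|z_n|<\infty$. Then
\begin{equation}\label{eq:LS}
\sum_{r\le R}\ \sumstar_{b\bmod r}\Big|\sum_{n\in\mathbb Z}z_ne\Big(\frac{bn}r\Big)\Big|^2+\sum_{r\le R}\ \sumstar_{\chi\bmod r}\Big|\sum_{n\in\mathbb Z}z_n\chi(n)\Big|^2\ll Y\sum_{n\in\mathbb Z}\Big(1+\frac{n^2}{Y^2}\Big)|z_n|^2
\end{equation}
and
\begin{equation}\label{eq:hybrid}
\sum_{r\le R}\ \sumstar_{\chi\bmod r}\int_{-T}^T\Big|\sum_{n\ge1}z_n\chi(n)n^{-it}\Big|^2dt\ll\sum_{n\ge1}(R^2T+n)|z_n|^2.
\end{equation}
\end{lemma}

\begin{proof}
For a trigonometric polynomial $S$ and points $\alpha_j$ that are $1/Y$-spaced modulo $1$, Gallagher's inequality \cite{G1} states that $\sum_j|S(\alpha_j)|^2\le Y\int_0^1|S|^2+\int_0^1|SS'|$. Parseval's identity and a passage to the limit bound the first sum in \eqref{eq:LS}. The second sum is at most the first, by Gauss sums. The bound \eqref{eq:hybrid} is \cite[Theorem 3]{G2}.
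\end{proof}

\begin{lemma}\label{lem:eighth}
For $R,T\ge1$,
\[
\sum_{r\le R}\ \sumstar_{\chi\bmod r}\int_{-T}^T|L(\tfrac12+it,\chi)|^8dt\ll(RT)^2(\log 3RT)^{24}.
\]
\end{lemma}

\begin{proof}
Let $s=\frac12+it$ and $N=(RT)^{1/2}$. Put $L_\infty(s)=(r/\pi)^{s/2}\Gamma(\frac{s+\mathfrak a}2)$, where $\mathfrak a\in\{0,1\}$ is the parity of $\chi$. The approximate functional equation \cite[Theorem 5.3]{IK} gives
\[
|L(s,\chi)|\le\frac1\pi\Big|\int_{(1)}L(s+z,\chi)\frac{L_\infty(s+z)}{L_\infty(s)}e^{z^2}\frac{dz}z\Big|+O(1),
\]
where $O(1)$ accounts for the poles when $r=1$. By Stirling's formula, the quotient is $\ll N^{\tRe z}e^{|\tIm z|}$ for $0\le\tRe z\le1$. Expand $L(s+z,\chi)$, and for the terms $n\le N$ move to the line $\tRe z=1/\log 3N$. This yields
\[
|L(s,\chi)|\ll1+(\log3N)\sum_{j=1}^2\int_{-\infty}^\infty\Big|\sum_n\alpha_j(n)\chi(n)n^{-it-iy}\Big|e^{-|y|}dy,
\]
where $\alpha_1(n)=n^{-1/2-1/\log 3N}\one_{n\le N}$ and $\alpha_2(n)=Nn^{-3/2}\one_{n>N}$. Both are at most $n^{-1/2}\min(1,N/n)$. Hence the fourth power of either series has coefficients bounded by $\tau_4(n)n^{-1/2}\min(1,N^4/n)$. By \eqref{eq:hybrid}, the eighth moment of either series is
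\[
\ll\sum_n(N^4+n)\frac{\tau_4(n)^2}n\min\Big(1,\frac{N^4}n\Big)^2\ll N^4(\log3N)^{16},
\]
uniformly in $y$. H\"older's inequality in $y$ completes the proof.
\end{proof}

\section{The functional equation and truncation}
Define the real-valued function $K$ and the constant $\kappa$ by
\[
K(x):=\frac1{2\pi i}\int_{(2)}\Gamma\Big(\frac s2\Big)^4x^{-s}ds,\qquad \kappa:=\int_0^\infty K(x)^2dx=\frac1{2\pi}\int_{-\infty}^\infty\Big|\Gamma\Big(\frac14+\frac{it}2\Big)\Big|^8dt.
\]
Moving the contour to the right for $x\ge1$, and to $\tRe s=-1$ for $x<1$, gives
\begin{equation}\label{eq:K}
x^jK^{(j)}(x)\ll_{j,k}(1+|\log x|)^3(1+x)^{-k}\qquad(j,k\ge0).
\end{equation}
In particular $(1+x^2)K(x)^2\ll\min(x^{-1/2},x^{-2})$, so that
\begin{equation}\label{eq:norm}
\sum_{n\ge1}\Big(1+\frac{n^2}{N^2}\Big)\tau_4(n)^2K\Big(\frac nN\Big)^2\ll\min(N,N^2)\cL^{15}\qquad(0<N\le Q^2).
\end{equation}
Put
\[
\theta(X,\chi):=\sum_{n\ge1}\tau_4(n)\chi(n)K\Big(\frac nX\Big),\qquad\cV(X):=\sum_q\Psi\Big(\frac qQ\Big)\sumb_{\chi\bmod q}|\theta(X,\chi)|^2.
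\]

\begin{prop}\label{prop:trunc}
The left side of the formula in Theorem~\ref{thm:main} equals
\[
4\pi\int_D^{Q^2/D^{12}}\cV(X)\frac{dX}{X^2}+O(Q^2\cL^{15}\log\cL).
\]
\end{prop}

\begin{proof}
Let $\chi$ be even and primitive modulo $q>1$. Inserting the definition of $K$ and moving to $\tRe s=\frac12$, we get
\[
X^{-1/2}\theta(X,\chi)=\Theta\Big(\log\frac{\pi^2X}{q^2}\Big),\qquad\Theta(y):=\frac1{2\pi}\int_{-\infty}^\infty\Lambda(\tfrac12+it,\chi)^4e^{ity}dt.
\]
By \eqref{eq:FE}, $\Theta(y)=\varepsilon_\chi^4\overline{\Theta(-y)}$. So $|\Theta|$ is even, and Plancherel's theorem gives
\[
\int_{-\infty}^\infty|\Lambda(\tfrac12+it,\chi)|^8dt=4\pi\int_{-\infty}^0|\Theta(y)|^2dy=4\pi\int_0^{q^2/\pi^2}|\theta(X,\chi)|^2\frac{dX}{X^2}.
\]
For $q\le2Q$ we have $q^2/\pi^2\le Q^2$. For $X\le Q^2$, \eqref{eq:LS} with $Y=4Q^2$ and \eqref{eq:norm} give
\[
\sum_{q\le2Q}\ \sumb_{\chi\bmod q}|\theta(X,\chi)|^2\ll Q^2\min(X,X^2)\cL^{15}.
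\]
Hence the ranges $X<D$ and $X>Q^2/D^{12}$ contribute $O(Q^2\cL^{15}\log D)$.
\end{proof}

From now on we assume that
\begin{equation}\label{eq:range}
D\le X\le Q^2/D^{12}.
\end{equation}

\section{Splitting $\cV(X)$}
We now pass to additive characters. The symbol $\bd=(d_1,d_2)$ always denotes a pair of positive integers whose product $d:=d_1d_2$ is squarefree. Put
\[
\xi_\bd(n):=d_1^{-1/2}c_{d_1}(n)\one_{d_2\mid n}.
\]

\begin{lemma}\label{lem:orth}
For all integers $m,n$ and all $q\ge1$,
\[
\sumstar_{\chi\bmod q}\chi(m)\overline\chi(n)=\sum_{\substack{d_1r=q\\(d_1,r)=1}}\ \sum_{d_2^2\mid r}\mu(d)\frac{\phi(r)}r\,\xi_\bd(m)\xi_\bd(n)c_r(m-n).
\]
\end{lemma}

\begin{proof}
Both sides are multiplicative in $q$, so let $q=p^k$ with $k\ge1$. The left side vanishes if $p\mid mn$, and otherwise equals $\phi(p^k)\one_{p^k\mid m-n}-\phi(p^{k-1})\one_{p^{k-1}\mid m-n}$.

For $k=1$ the right side is $(1-\frac1p)c_p(m-n)-\frac1pc_p(m)c_p(n)$. Since $c_p(n)=p\one_{p\mid n}-1$, this agrees with the left side whether $p$ divides none, one or both of $m,n$.

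For $k\ge2$ the right side is
\[
\Big(1-\frac1p\Big)\big(p^k\one_{p^k\mid m-n}-p^{k-1}\one_{p^{k-1}\mid m-n}\big)\big(1-\one_{p\mid m}\one_{p\mid n}\big).
\]
The middle factor vanishes unless $p\mid m-n$, and then the last factor is $\one_{p\nmid mn}$.
\end{proof}

Let $\lambda_n:=\tau_4(|n|)K(|n|/X)$ for $n\ne0$, and $\lambda_0:=0$. Then $\sum_{n\in\mathbb Z}\lambda_n\chi(n)$ equals $2\theta(X,\chi)$ for even $\chi$, and vanishes for odd $\chi$. Therefore Lemma~\ref{lem:orth} gives
\begin{equation}\label{eq:split}
\cV(X)=\frac14\sum_\bd\mu(d)\cF(\bd),\qquad\cF(\bd):=\sum_rW(r)\sumstar_{b\bmod r}|S(b/r)|^2,
\end{equation}
where, with the dependence on $\bd$ left implicit,
\[
S(\alpha):=\sum_{n\in\mathbb Z}\lambda_n\xi_\bd(n)e(n\alpha),\qquad W(r):=\Psi\Big(\frac{d_1r}Q\Big)\frac{\phi(r)}r\one_{(r,d_1)=1}\one_{d_2^2\mid r}.
\]
Only pairs with $d\le2Q$ contribute. Since $|\xi_\bd|\le d^{1/2}$, \eqref{eq:norm} gives
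\begin{equation}\label{eq:Snorm}
\int_0^1|S|^2\ll dX\cL^{15},\qquad\int_0^1|S'|^2\ll dX^3\cL^{15}.
\end{equation}
Counting the multiples of $d_2^2$ up to $2Q/d_1$, we also have
\begin{equation}\label{eq:rho0}
\rho_\bd:=\sum_rW(r)\phi(r)\ll Q^2/d^2.
\end{equation}

\begin{lemma}\label{lem:tail}
We have $\sum_{\bd:\,d>D}|\cF(\bd)|\ll Q^2X\cL^{O(1)}/D$.
\end{lemma}

\begin{proof}
Suppose $W(r)\ne0$. From $c_{d_1}(n)=\sum_{g\mid(d_1,n)}g\mu(d_1/g)$ and the Cauchy--Schwarz inequality,
\[
|S(b/r)|^2\le\frac{\tau(d)}{d_1}\sum_{g\mid d_1}g^2\Big|\sum_{n\in\mathbb Z}\lambda_{gd_2n}\,e\Big(\frac{gbn}{r/d_2}\Big)\Big|^2.
\]
As $b$ runs over the reduced residues modulo $r$, the number $gb$ runs over reduced residues modulo $r/d_2\le2Q/d$, meeting each at most $d_2$ times. Apply \eqref{eq:LS} and \eqref{eq:norm} with $N=X/(gd_2)$ and $Y=4Q^2/d^2+N$. We obtain
\[
\cF(\bd)\ll\frac{\tau(d)\tau_4(d)^2}{d_1}\sum_{g\mid d_1}g^2d_2\Big(\frac{Q^2}{d^2}+\frac X{gd_2}\Big)\frac{X\cL^{15}}{gd_2}\ll\tau(d)^6\Big(\frac{Q^2}{d^2}+\frac Xd\Big)X\cL^{15}.
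\]
Each $d$ arises from $\tau(d)$ pairs. Sum over $D<d\le2Q$ and use $X\le Q^2/D$.
\end{proof}

\section{Treatment of $\cF(\bd)$}
For $P>0$, let $\fM(P)\subset\mathbb R/\mathbb Z$ be the union of the major arcs
\[
\Big|\alpha-\frac br\Big|\le\frac P{rX},\qquad 1\le r\le P,\quad(b,r)=1,
\]
and let $\fm(P)$ be its complement. The arcs are disjoint if $2P^2<X$, and there are none if $P<1$. To compare $\cF(\bd)$ with a minor arc integral we use a standard count.

\begin{lemma}\label{lem:lattice}
Let $\Omega\subset\mathbb R^2$ be a lattice of covolume $\Delta$ whose nonzero vectors have length at least $\ell$. Then
\[
\sum_{(x,y)\in\Omega}\Psi(x)\one_{|y|\le x}=\frac2\Delta\int x\Psi(x)\,dx+O\Big(\frac1\ell\Big).
\]
\end{lemma}

\begin{proof}
Take a reduced basis of $\Omega$. Its angle lies in $[\pi/3,2\pi/3]$, so $\Delta\gg\ell^2$. If $\ell>3$, the sum vanishes and the claim follows. Let $\ell\le3$. The linear map taking this basis to the standard basis has norm $O(1/\ell)$. For $t\le2$ it takes the trapezium $\{1\le x\le t,\ |y|\le x\}$ to a convex set of perimeter $O(1/\ell)$. Hence the number of points of $\Omega$ in the trapezium is its area divided by $\Delta$, up to $O(1/\ell)$. Integrate against $-\Psi'(t)\,dt$.
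\end{proof}

\begin{prop}\label{prop:farey}
Let $d\le D$, $P_0:=X/(5Q)$ and $P_1:=D^4X/Q$. Then
\[
\cF(\bd)=\rho_\bd\int_{\fm(P_1)}|S|^2+O\bigg(\frac{Q^2}{d^2}\Big(\int_{\fm(P_0)\setminus\fm(P_1)}|S|^2+\frac{dX\cL^{17}}D\Big)\bigg).
\]
\end{prop}

\begin{proof}
Put $R=Q/d_1$, so that $W$ is supported in $[R,2R]$. Let $\delta=1/(DX)$ and
\[
\rho(\alpha):=\frac1{2\delta}\sum_rW(r)\,\#\{b\in\mathbb Z:(b,r)=1,\ |b/r-\alpha|\le\delta\}.
\]
The denominators are multiples of $d_2^2$, so the fractions are at least $d_2^2/(2R)^2=d^2/(4Q^2)$ apart. Since $\delta Q^2/d^2\ge1$ by \eqref{eq:range}, at most $O(\delta Q^2/d^2)$ of them lie within $\delta$ of any point. In particular $\rho\ll Q^2/d^2$ everywhere.

The value $|S(b/r)|^2$ differs from the mean of $|S|^2$ over $[b/r-\delta,b/r+\delta]$ by at most the integral of $2|SS'|$ over that interval. Hence
\[
\cF(\bd)=\int_0^1|S|^2\rho+O\Big(\frac{\delta Q^2}{d^2}\int_0^1|SS'|\Big).
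\]
In view of \eqref{eq:Snorm}, it suffices to prove that
\begin{equation}\label{eq:rho}
\rho=0\ \text{ on }\fM(P_0),\qquad\rho=\rho_\bd+O(Q^2\cL^2/D^3)\ \text{ on }\fm(P_1).
\end{equation}

Let $\alpha$ lie on the arc of $\fM(P_0)$ around $b_0/r_0$, and suppose that $b/r$ is counted in $\rho(\alpha)$. Then $r\ge Q/D>P_0\ge r_0$, so the two fractions are distinct. This gives the contradiction
\[
\frac1{2Qr_0}\le\Big|\frac br-\frac{b_0}{r_0}\Big|\le\delta+\frac{P_0}{r_0X}\le\frac{2P_0}{r_0X}=\frac2{5Qr_0}.
\]

Now let $\alpha\in\fm(P_1)$. Every nonzero $(r,b)\in\mathbb Z^2$ has $|r|>P_1$ or $|b-r\alpha|>P_1/X\ge\delta P_1$. So the lattice of points
\[
\Big(\frac rR,\frac{b-r\alpha}{\delta R}\Big),\qquad(r,b)\in\mathbb Z^2,
\]
has no nonzero vector shorter than $P_1/R$. Its covolume is $1/(\delta R^2)$. By M\"obius inversion,
\begin{equation}\label{eq:mobius}
W(r)\one_{(b,r)=1}=\sum_{j,m\le2R}\mu(j)\mu(m)\frac{(m,d_1)}m\,\Psi\Big(\frac rR\Big)\one_{h\mid r}\one_{j\mid b},\qquad h:=\operatorname{lcm}(j,m,d_2^2).
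\end{equation}
The conditions $h\mid r$, $j\mid b$ define a sublattice of index $jh$. Since $j\mid h$, its nonzero vectors have length at least $jP_1/R$. Lemma~\ref{lem:lattice} therefore gives
\begin{align*}
\frac1{2\delta}\sum_{\substack{h\mid r,\ j\mid b\\|b-r\alpha|\le\delta r}}\Psi\Big(\frac rR\Big)&=\frac{R^2}{jh}\int x\Psi(x)\,dx+O\Big(\frac R{j\delta P_1}\Big)\\
&=\sum_{h\mid r}\frac rj\Psi\Big(\frac rR\Big)+O\Big(\frac R{j\delta P_1}\Big).
\end{align*}
In the last step, replacing the integral by the sum costs $O(R/j)$, and $\delta P_1=D^3/Q\le1$. Now sum over $j$ and $m$ with the coefficients in \eqref{eq:mobius}. The main terms add up to $\rho_\bd$, as one sees by summing \eqref{eq:mobius} over $b$ modulo $r$ and then over $r$. The errors add up to $O(d_1R\cL^2/(\delta P_1))=O(Q^2\cL^2/D^3)$. This proves \eqref{eq:rho}.
\end{proof}

\section{Evaluating the minor arc integral}
Write $f(n):=\tau_4(n)\xi_\bd(n)$. If $n=\prod_pp^{j_p}$, then $f(n)=\prod_pf_p(j_p)$, where
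\[
f_p(j):=\tau_4(p^j)\cdot\begin{cases}1&\text{if }p\nmid d,\\p^{-1/2}c_p(p^j)&\text{if }p\mid d_1,\\\one_{j\ge1}&\text{if }p\mid d_2.\end{cases}
\]
Note that $|f_p(0)|\le1$ and $|f_p(j)|\le(p,d)^{1/2}\tau_4(p^j)$. Define
\begin{equation}\label{eq:A}
\cA(\bd):=\prod_p\Big(1-\frac1p\Big)^{16}\sum_{j\ge0}\frac{f_p(j)^2}{p^j}=a_4\prod_{p\mid d_1}\frac{1+(p-1)^2(\cB_p-1)}{p\cB_p}\prod_{p\mid d_2}\frac{\cB_p-1}{\cB_p}.
\end{equation}
Each factor on the right is $O(1)$, so $\cA(\bd)\ll d^{1/2}$.

For $\eta>0$, let $\iiint_\eta$ denote $(2\pi i)^{-3}$ times the integral over $|s_1|=|s_2|=\eta$ and $\tRe w=3\eta$. For real $x,y$, put
\[
\cR(s_1,s_2,w):=\frac{(w+s_1)^4(w+s_2)^4}{s_1^4s_2^4\,w^2(w+s_1+s_2)^{16}}
\]
and
\begin{equation}\label{eq:gamma}
G(x,y):=\iiint_\eta\cR\,e^{x(s_1+s_2)+yw}\,dw\,ds_1\,ds_2,\qquad\gamma(x,y):=\frac{x^{15}}{15!}-G(x,y).
\end{equation}
By Cauchy's theorem, $G$ is independent of $\eta$ and vanishes for $y\le0$. Rescaling the variables shows that $\gamma(tx,ty)=t^{15}\gamma(x,y)$ for $t>0$. On the contours we have $|\cR|\asymp\eta^{-8}|w|^{-10}$. Taking $\eta=1/\cL$, we deduce that
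\begin{equation}\label{eq:gammabound}
\gamma(x,y)\ll\cL^{15}\quad\text{and}\quad\frac{\partial G}{\partial y}(x,y)\ll\cL^{14}\qquad\text{for }x,y\ll\cL.
\end{equation}
This section is devoted to the following result.

\begin{prop}\label{prop:minor}
Let $d\le D$ and $1/Q\le P\le X^{1/2}/D^2$. Then
\[
\int_{\fm(P)}|S|^2=2\kappa X\cA(\bd)\gamma(\log X,\log P)+O(d^{1/2}X\cL^{14}\log\cL).
\]
\end{prop}

\subsection{Bounding the error on the major arcs}
For $(b,r)=1$, consider the Dirichlet series
\[
E\Big(s,\frac br\Big):=\sum_{n\ge1}\frac{f(n)e(bn/r)}{n^s},\qquad F_r(s):=\frac1{\phi(r)}\sum_{n\ge1}\frac{f(n)c_r(n)}{n^{1+s}}.
\]

\begin{lemma}\label{lem:E}
The function $E(s,b/r)$ continues meromorphically to $\tRe s>0$. It has polynomial growth in $\tRe s\ge\frac12$, and its only possible pole is at $s=1$, where it has the same polar part as $F_r(s-1)$. Moreover, for $R,T\ge1$,
\[
\sum_{r\le R}\ \sumstar_{b\bmod r}\int_{-T}^T|E(\tfrac12+it,\tfrac br)|^2dt\ll(dRT)^2(\log3RT)^{O(1)}.
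\]
\end{lemma}

\begin{proof}
Sort the terms by $g=(n,r)$ and expand in characters modulo $h=r/g$. With $\mathfrak g$ denoting the Gauss sum, we get $E=\sum_{g\mid r}E_g$, where
\[
E_g\Big(s,\frac br\Big):=\frac{g^{-s}}{\phi(h)}\sum_{\chi\bmod h}\mathfrak g(\overline\chi)\chi(b)\sum_{m\ge1}\frac{f(gm)\chi(m)}{m^s}.
\]
Let $\chi$ be induced by the primitive character $\psi$ modulo $h_1$, and write $h=h_1h_2$. Then $|\mathfrak g(\overline\chi)|^2\le h_1$ by \cite[Theorems 9.7 and 9.10]{MV}. The sum over $m$ is an Euler product that agrees with $L(s,\psi)^4$ at all $p\nmid dgh_2$. At any other prime, with $p^k\,\|\,g$, the ratio of the Euler factors is
\[
\Big(1-\frac{\psi(p)}{p^s}\Big)^4\sum_{j\ge0}\frac{f_p(k+j)\chi(p^j)}{p^{js}}.
\]
This is holomorphic for $\tRe s>0$ and is $O((p,d)^{1/2}\tau_4(p^k))$ for $\tRe s\ge\frac12$. There the product of the ratios is thus $\ll d\,(\tau(g)\tau(h_2))^{O(1)}$.

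The continuation and the growth follow. Only principal characters produce a pole, so the polar part of $E(s,b/r)$ is independent of $b$. It therefore equals that of the average over $b$, which is $F_r(s-1)$.

By orthogonality in $b$, for $\tRe s=\frac12$,
\[
\sumstar_{b\bmod gh}\Big|E_g\Big(s,\frac b{gh}\Big)\Big|^2\ll d^2\sum_{h_1h_2=h}\frac{h_1}{\phi(h)}(\tau(g)\tau(h_2))^{O(1)}\sumstar_{\psi\bmod h_1}|L(s,\psi)|^8.
\]
Here $h_1/\phi(h)\ll(\log3R)/h_2$. Sum over $h\le R/g$ and integrate over $|t|\le T$. By Lemma~\ref{lem:eighth}, the result is $\ll(dRT/g)^2(\tau(g)\log3RT)^{O(1)}$. Minkowski's inequality for the sum over $g\le R$ finishes the proof.
\end{proof}

Fix a smooth function $\Phi$ on $[0,\infty)$ with $\one_{[0,1]}\le\Phi\le\one_{[0,2]}$, and put $v(x):=K(x/X)(1-\Phi(2x))$. Then $v(x)=0$ for $x\le\frac12$ and $v(n)=K(n/X)$ for $n\ge1$. By \eqref{eq:K},
\begin{equation}\label{eq:v}
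x^jv^{(j)}(x)\ll_{j,k}\cL^3(1+x/X)^{-k}.
\end{equation}
Our approximation to $S(b/r+\beta)$ is
\[
M_r(\beta):=\operatorname*{Res}_{s=0}F_r(s)I(s,\beta),\qquad I(s,\beta):=\int_{-\infty}^\infty v(|x|)|x|^se(\beta x)\,dx.
\]
It is real, since $F_r(s)$ and $I(s,\beta)$ are real for real $s$. The next lemma is in the spirit of Gallagher's lemma from \cite{G2}.

\begin{lemma}\label{lem:error}
For $0<P\le Q$,
\[
\sum_{r\le P}\ \sumstar_{b\bmod r}\int_{|\beta|\le P/(rX)}\Big|S\Big(\frac br+\beta\Big)-M_r(\beta)\Big|^2d\beta\ll d^2P^2\cL^{O(1)}.
\]
\end{lemma}

\begin{proof}
Let $u_\beta(x):=v(x)e(\beta x)$. Apply Mellin inversion to the positive and negative $n$ separately, and move to $\tRe s=\frac12$. By Lemma~\ref{lem:E},
\[
S\Big(\frac br+\beta\Big)-M_r(\beta)=\cE\Big(\frac br,\beta\Big)+\cE\Big(-\frac br,-\beta\Big),\qquad\cE\Big(\frac br,\beta\Big):=\frac1{2\pi i}\int_{(1/2)}E\Big(s,\frac br\Big)\widetilde u_\beta(s)\,ds.
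\]
By symmetry and dyadic subdivision, it suffices to bound the contribution of $\cE(b/r,\beta)$ for $R\le r<2R$ and $|\beta|\le T/X$, where $1\le R\le P$ and $T:=P/R\ge1$.

The operator $\mathcal D:=1-T^{-1}x\frac{d}{dx}$ multiplies Mellin transforms by $1+s/T$. Hence
\[
\cE\Big(\frac br,\beta\Big)=\int_0^\infty\mathcal G(x)\,\mathcal D^2u_\beta(x)\,dx,\qquad\mathcal G(x):=\frac1{2\pi i}\int_{(1/2)}\frac{E(s,b/r)}{(1+s/T)^2}x^{s-1}ds.
\]
The last integral converges absolutely, by Lemma~\ref{lem:E} and the Cauchy--Schwarz inequality. By \eqref{eq:v},
\[
\mathcal D^2u_\beta(x)=e(\beta x)\sum_{j=0}^2\Big(\frac{\beta X}T\Big)^jv_j(x),
\]
where the functions $v_j$ are $O(\cL^3)$ and independent of $\beta$. Applying Plancherel's theorem for the Fourier transform and then for the Mellin transform, we obtain
\[
\int_{|\beta|\le T/X}\Big|\cE\Big(\frac br,\beta\Big)\Big|^2d\beta\ll\cL^6\int_0^\infty|\mathcal G(x)|^2dx\ll\cL^6\int_{-\infty}^\infty\frac{|E(\frac12+it,\frac br)|^2}{(1+|t|/T)^4}dt.
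\]
Sum over $r$ and $b$, and apply Lemma~\ref{lem:E} at the heights $T,2T,4T,\dots$. The total is $\ll(dRT)^2\cL^{O(1)}=d^2P^2\cL^{O(1)}$.
\end{proof}

\subsection{The Euler product}
The mean square of $M_r$ is governed by the series
\[
Z(s_1,s_2,w):=\sum_{r\ge1}\frac{\phi(r)F_r(s_1)F_r(s_2)}{r^w}.
\]

\begin{lemma}\label{lem:Z}
In the region $|\tRe s_1|,|\tRe s_2|,|\tRe w|<\frac1{10}$ there is a holomorphic function $H\ll d^{1/2}$, with $H(0,0,0)=\cA(\bd)$, such that
\[
Z(s_1,s_2,w)=\zeta(1+s_1)^4\zeta(1+s_2)^4\,\frac{\zeta(1+w+s_1+s_2)^{16}\zeta(1+w)}{\zeta(1+w+s_1)^4\zeta(1+w+s_2)^4}\,H(s_1,s_2,w)
\]
whenever $s_1s_2\ne0$ and $\tRe w>|\tRe s_1|+|\tRe s_2|$. The series converges absolutely at these points.
\end{lemma}

\begin{proof}
For $r=\prod_pp^{k_p}$ we have $\phi(r)F_r(s)=\zeta(1+s)^4\prod_pA_{p,k_p}(s)$, where
\[
A_{p,k}(s):=\Big(1-\frac1{p^{1+s}}\Big)^4\sum_{j\ge0}\frac{f_p(j)c_{p^k}(p^j)}{p^{j(1+s)}}.
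\]
Hence, subject to convergence,
\[
Z=\zeta(1+s_1)^4\zeta(1+s_2)^4\prod_pZ_p,\qquad Z_p:=\sum_{k\ge0}\frac{A_{p,k}(s_1)A_{p,k}(s_2)}{\phi(p^k)p^{kw}}.
\]
The sum $c_{p^k}(p^j)$ vanishes for $j\le k-2$ and is at most $p^{\min(j,k)}$ in absolute value. So in our region $A_{p,0}\ll1$ and $A_{p,k}\ll(p,d)^{1/2}(k+1)^3p^{k/10}$. For $p\mid d$ this gives $Z_p\ll p^{3/10}$. For $p\nmid d$ we have $A_{p,0}=1$ and
\[
A_{p,1}(s)=p-1-p(1-p^{-1-s})^4=4p^{-s}-1+O(p^{-4/5}),
\]
so that
\[
Z_p=1+\frac{(4p^{-s_1}-1)(4p^{-s_2}-1)}{p^{1+w}}+O(p^{-7/5}).
\]
These estimates give the convergence, the factorization and the bound for $H$. They also show that $H(0,0,0)=\prod_p(1-\frac1p)^9Z_p(0,0,0)$.

To compute $Z_p(0,0,0)$, give each integer $j\ge0$ the mass $(1-\frac1p)p^{-j}$. The functions $g_k(j):=p^k\one_{j\ge k}$, for $k\ge0$, span a dense subspace of the resulting $L^2$ space, and $\langle g_k,g_l\rangle=p^{\min(k,l)}$. So, with $g_{-1}:=0$, the differences $g_k(j)-g_{k-1}(j)=c_{p^k}(p^j)$ form an orthogonal basis with squared norms $\phi(p^k)$. Since $A_{p,k}(0)=(1-\frac1p)^3\langle f_p,g_k-g_{k-1}\rangle$, Parseval's identity gives
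\[
Z_p(0,0,0)=\Big(1-\frac1p\Big)^6\langle f_p,f_p\rangle=\Big(1-\frac1p\Big)^7\sum_{j\ge0}\frac{f_p(j)^2}{p^j}.
\]
Thus $H(0,0,0)=\cA(\bd)$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:minor}}
We begin with the whole circle. Comparing Euler factors, we have $\sum_nf(n)^2n^{-1-s}=\zeta(1+s)^{16}H_0(s)$, where $H_0$ is holomorphic and $O(d^{1/2})$ for $\tRe s\ge-\frac1{10}$, and $H_0(0)=\cA(\bd)$. By \eqref{eq:K}, the Mellin transform of $K^2$ is holomorphic for $\tRe s>0$ and decays rapidly on vertical lines. Its value at $1$ is $\kappa$. Mellin inversion and a shift to $\tRe s=-\frac1{10}$ give
\begin{equation}\label{eq:circle}
\int_0^1|S|^2=2\sum_{n\ge1}f(n)^2K\Big(\frac nX\Big)^2=2\kappa X\cA(\bd)\frac{(\log X)^{15}}{15!}+O(d^{1/2}X\cL^{14}).
\end{equation}

We turn to the major arcs, which are disjoint. Since $dP\le X^{1/2}/D$, Lemma~\ref{lem:error}, \eqref{eq:Snorm} and the Cauchy--Schwarz inequality give
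\begin{equation}\label{eq:major}
\int_{\fM(P)}|S|^2=\sum_{r\le P}\phi(r)\int_{|\beta|\le P/(rX)}M_r(\beta)^2d\beta+O\Big(\frac{d^{1/2}X\cL^{O(1)}}D\Big).
\end{equation}
By positivity, the sum on the right lies between $\Sigma(P/(2D),D)$ and $\Sigma(P,\infty)$, where
\[
\Sigma(Y,U):=\sum_r\Phi\Big(\frac rY\Big)\phi(r)\int_{|\beta|\le U/X}M_r(\beta)^2d\beta.
\]
We claim that, for $\log Y\ll\cL$ and $D\le U\le\infty$,
\begin{equation}\label{eq:Sigma}
\Sigma(Y,U)=2\kappa X\cA(\bd)G(\log X,\log Y)+O(d^{1/2}X\cL^{14}).
\end{equation}
By \eqref{eq:gammabound}, the two relevant values of $G$ differ by $O(\cL^{14}\log\cL)$. So, given the claim, the proposition follows on subtracting \eqref{eq:major} from \eqref{eq:circle}.

To prove \eqref{eq:Sigma}, write each residue as an integral over a circle and apply Mellin inversion to $\Phi$. Then
\begin{gather*}
\Sigma(Y,U)=\iiint_{1/\cL}Z(s_1,s_2,w)J(s_1,s_2)\widetilde\Phi(w)Y^w\,dw\,ds_1\,ds_2,\\
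J(s_1,s_2):=\int_{|\beta|\le U/X}I(s_1,\beta)I(s_2,\beta)\,d\beta.
\end{gather*}
As in the treatment of smooth sieve weights in \cite{Pol}, we approximate the integrand without moving the contours. On them, $|X^{s_1+s_2}|\asymp1$ and $|Y^w|\asymp1$.

Integration by parts and \eqref{eq:v} give $I(s_j,\beta)\ll\cL^4/|\beta|$. So extending the integral $J$ to all real $\beta$ costs $O(X\cL^8/D)$. Since $I$ is even in $\beta$, Plancherel's theorem then gives
\[
J(s_1,s_2)=2\int_0^\infty v(x)^2x^{s_1+s_2}dx+O\Big(\frac{X\cL^8}D\Big)=2X^{1+s_1+s_2}\Big(\kappa+O\Big(\frac1\cL\Big)\Big).
\]
Here we replaced $v(x)$ by $K(x/X)$ at a cost of $O(\cL^6)$, and used $X\ge D$.

Next, $w\widetilde\Phi(w)=-\int\Phi'(x)x^wdx$ is entire, equals $1$ at $w=0$, and decays rapidly on vertical lines. Since $|s_1|=|s_2|=1/\cL\le|w|$, Lemma~\ref{lem:Z} yields
\[
Z(s_1,s_2,w)J(s_1,s_2)\widetilde\Phi(w)=2\kappa X^{1+s_1+s_2}\,\cR(s_1,s_2,w)\big(\cA(\bd)+O(d^{1/2}|w|)\big).
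\]
For $|w|\le\frac1{20}$ this is Taylor's theorem, using $z\zeta(1+z)=1+O(|z|)$. For $|w|>\frac1{20}$ it follows from the decay of $\widetilde\Phi$, because $\zeta(s)$ and $1/\zeta(s)$ grow at most polynomially in $\tRe s\ge1$, away from $s=1$ \cite[Chapter III]{Ti}.

The term $\cA(\bd)$ gives the main term of \eqref{eq:Sigma}, by \eqref{eq:gamma}. The circles have length $O(1/\cL)$ and $\cR\ll\cL^8|w|^{-10}$, so the error is
\[
\ll d^{1/2}X\cL^6\int_{(3/\cL)}\frac{|dw|}{|w|^9}\ll d^{1/2}X\cL^{14}.
\]
This proves \eqref{eq:Sigma}, and with it the proposition.\qed

\section{Evaluating $\cV(X)$ and its integral}
Put
\[
\mathcal N:=\frac{a_4}2\sum_q\Psi\Big(\frac qQ\Big)\phi^*(q)\prod_{p\mid q}\cB_p^{-1}\ll Q^2.
\]

\begin{prop}\label{prop:V}
Uniformly in the range \eqref{eq:range},
\[
\cV(X)=\kappa\,\mathcal NX\,\gamma\Big(\log X,\log\frac XQ\Big)+O(Q^2X\cL^{14}\log\cL).
\]
\end{prop}

\begin{proof}
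By \eqref{eq:range} we have $1/Q\le P_0\le P_1\le X^{1/2}/D^2$, so Proposition~\ref{prop:minor} applies to $P_0$ and $P_1$. Both have logarithm $\log(X/Q)+O(\log\cL)$. By \eqref{eq:gammabound}, the integrals of $|S|^2$ over $\fm(P_0)$ and $\fm(P_1)$ therefore differ by $O(d^{1/2}X\cL^{14}\log\cL)$. For $d\le D$, Proposition~\ref{prop:farey} and \eqref{eq:rho0} now give
\[
\cF(\bd)=2\kappa X\rho_\bd\cA(\bd)\gamma\Big(\log X,\log\frac XQ\Big)+O(d^{-3/2}Q^2X\cL^{14}\log\cL).
\]
Insert this into \eqref{eq:split}. The error terms are summable over $\bd$, and Lemma~\ref{lem:tail} disposes of $d>D$. Since $\rho_\bd\cA(\bd)\ll Q^2d^{-3/2}$, extending the sum of main terms to all $\bd$ costs $O(Q^2X\cL^{15}D^{-1/3})$. It remains to show that $\sum_\bd\mu(d)\rho_\bd\cA(\bd)=2\mathcal N$.

This sum equals $a_4\sum_q\Psi(q/Q)\nu(q)$, where
\[
\nu(q):=\sum_{\substack{d_1r=q\\(d_1,r)=1}}\ \sum_{d_2^2\mid r}\mu(d)\frac{\phi(r)^2}r\frac{\cA(\bd)}{a_4}.
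\]
By \eqref{eq:A}, $\nu$ is multiplicative, with
\begin{align*}
\nu(p)&=\frac{(p-1)^2}p-\frac{1+(p-1)^2(\cB_p-1)}{p\cB_p}=\frac{p-2}{\cB_p},\\
\nu(p^k)&=\frac{\phi(p^k)^2}{p^k}\Big(1-\frac{\cB_p-1}{\cB_p}\Big)=\frac{p^{k-2}(p-1)^2}{\cB_p}\qquad(k\ge2).
\end{align*}
Thus $\nu(q)=\phi^*(q)\prod_{p\mid q}\cB_p^{-1}$, as required.
\end{proof}

\begin{lemma}\label{lem:constant}
We have $\displaystyle\int_0^2\gamma(c,c-1)\,dc=\frac{12012}{16!}$.
\end{lemma}

\begin{proof}
Take $\eta=1$ in \eqref{eq:gamma}, and write $s=s_1+s_2$ and $u=w+s$. Since $G(x,y)=0$ for $y\le0$,
\[
\int_0^2G(c,c-1)\,dc=\int_{-\infty}^1G(1+y,y)\,dy=\iiint_1\frac{\cR\,e^{s+u}}u\,dw\,ds_1\,ds_2.
\]
As $(w+s_1)(w+s_2)=s_1s_2+u(u-s)$, we have
\[
\frac\cR u=\sum_{j=0}^4\binom4j\frac{u^{j-17}(u-s)^{j-2}}{(s_1s_2)^j}.
\]
Use $u$ as the variable in place of $w$, and move its line to $\tRe u=3$, crossing no pole. If $A$ is holomorphic on $|s|\le2$, the residue of $A(s_1+s_2)(s_1s_2)^{-j}$ at $s_1=s_2=0$ is $A^{(2j-2)}(0)/(j-1)!^2$ for $j\ge1$, and $0$ for $j=0$. Taking $A(s)=e^s(u-s)^{j-2}$, we find that the integral equals
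\begin{align*}
&\frac1{2\pi i}\int_{(3)}\Big(\frac4{u^{17}}+\frac6{u^{15}}+\frac{u-4}{u^{14}}+\frac{u^2-12u+30}{36u^{13}}\Big)e^u\,du\\
&\qquad=\frac4{16!}+\frac6{14!}+\frac9{13!}+\frac1{2\cdot12!}=\frac{4+1440+30240+21840}{16!}=\frac{53524}{16!}.
\end{align*}
Finally, $\int_0^2c^{15}\,dc/15!=2^{16}/16!$, and $2^{16}-53524=12012$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Combine Propositions~\ref{prop:trunc} and \ref{prop:V}, and substitute $X=Q^c$. Then $c$ covers $[0,2]$ apart from a set of measure $O((\log\cL)/\cL)$. By the homogeneity of $\gamma$ and Lemma~\ref{lem:constant}, up to $O(Q^2\cL^{15}\log\cL)$ the moment equals
\[
4\pi\kappa\,\mathcal N\cL^{16}\int_0^2\gamma(c,c-1)\,dc=24024\,\mathcal N\frac{\cL^{16}}{16!}\int_{-\infty}^\infty\Big|\Gamma\Big(\frac14+\frac{it}2\Big)\Big|^8dt.
\]
Since $\frac12\phi^*(q)=\phi^\flat(q)+O(1)$ and $\cL^{16}=(\log q)^{16}+O(\cL^{15})$ for $Q\le q\le2Q$, the theorem follows.
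\end{proof}

\begin{thebibliography}{99}

\bibitem{BF} R. de la Bret\`eche and D. Fiorilli, \emph{Major arcs and moments of arithmetical sequences}, Amer. J. Math. 142 (2020); arXiv:1611.08312.

\bibitem{CL} V. Chandee and X. Li, \emph{The eighth moment of Dirichlet $L$-functions}, Adv. Math. 259 (2014), 339--375.

\bibitem{CLMR} V. Chandee, X. Li, K. Matom\"aki and M. Radziwi{\l}{\l}, \emph{The eighth moment of Dirichlet $L$-functions II}, Duke Math. J. 173 (2024).

\bibitem{CG} J. B. Conrey and S. M. Gonek, \emph{High moments of the Riemann zeta-function}, Duke Math. J. 107 (2001), 577--604.

\bibitem{ALS} J. B. Conrey, H. Iwaniec and K. Soundararajan, \emph{Asymptotic large sieve}, arXiv:1105.1176.

\bibitem{CIS} J. B. Conrey, H. Iwaniec and K. Soundararajan, \emph{The sixth power moment of Dirichlet $L$-functions}, Geom. Funct. Anal. 22 (2012), 1257--1288.

\bibitem{G1} P. X. Gallagher, \emph{The large sieve}, Mathematika 14 (1967), 14--20.

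\bibitem{G2} P. X. Gallagher, \emph{A large sieve density estimate near $\sigma=1$}, Invent. Math. 11 (1970), 329--339.

\bibitem{HS} A. J. Harper and K. Soundararajan, \emph{Lower bounds for the variance of sequences in arithmetic progressions: primes and divisor functions}, Q. J. Math. 68 (2017); arXiv:1602.01984.

\bibitem{Hux} M. N. Huxley, \emph{The large sieve inequality for algebraic number fields II}, Proc. London Math. Soc. (3) 21 (1970), 108--128.

\bibitem{IK} H. Iwaniec and E. Kowalski, \emph{Analytic Number Theory}, Amer. Math. Soc. Colloq. Publ. 53, 2004.

\bibitem{MV} H. L. Montgomery and R. C. Vaughan, \emph{Multiplicative Number Theory I. Classical Theory}, Cambridge University Press, 2007.

\bibitem{Pol} D. H. J. Polymath, \emph{Variants of the Selberg sieve, and bounded intervals containing many primes}, Res. Math. Sci. 1 (2014), Art. 12.

\bibitem{RS} B. Rodgers and K. Soundararajan, \emph{The variance of divisor sums in arithmetic progressions}, Forum Math. 30 (2018); arXiv:1610.06900.

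\bibitem{Ti} E. C. Titchmarsh, \emph{The Theory of the Riemann Zeta-Function}, second edition, revised by D. R. Heath-Brown, Oxford University Press, 1986.

\end{thebibliography}

\end{document}
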